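# Martingale representation after an arbitrary random time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aksamit, Jeanblanc and Rutkowski proved a martingale representation theorem for a Poisson filtration enlarged by an arbitrary random time. We determine all filtrations for which such a theorem holds, for all martingales, on the whole time axis, and for every random time satisfying hypothesis (H′). Among Lévy filtrations they are exactly the compound Poisson ones. For an arbitrary filtration we give a sufficient condition on the random time. In a Brownian filtration it holds when the information drift is locally square integrable, and the exponent 2 is sharp. Hypothesis (H′) alone does not suffice: one random time can create infinitely many new Brownian motions.

## 1. Introduction

### 1.1 The problem

Let $\mathbb F$ be a filtration satisfying the usual conditions, $\tau$ a random time with values in $[0,\infty]$, and $A=1_{[\![\tau,\infty[\![}$. Let $\mathbb G$ be the smallest filtration satisfying the usual conditions that contains $\mathbb F$ and makes $\tau$ a stopping time.

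The main theorem of Aksamit, Jeanblanc and Rutkowski [1, Theorem 3.1] concerns a Poisson filtration and an arbitrary $\tau$. It represents $E[h_\tau\mid\mathcal G_t]$, for bounded $\mathbb F$-predictable $h$, explicitly through three martingales. These are the $\mathbb G$-martingale part of the compensated Poisson process and two compensated jumps at $\tau$.

Hypothesis **(H′)** says that every $\mathbb F$-martingale is a $\mathbb G$-semimartingale. It is automatic in the Poisson case. Under (H′), a square-integrable $\mathbb F$-martingale has a canonical decomposition
$$M=M_0+\widehat M+\Gamma M,$$
where $\widehat M$ is a $\mathbb G$-martingale and the drift $\Gamma M$ is $\mathbb G$-predictable with finite variation. For bounded $\mathcal G_\tau$-measurable $\zeta$ vanishing outside $\{0<\tau<\infty\}$, let $D^\zeta$ be $\zeta A$ minus its $\mathbb G$-compensator. We study the following representation property.

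> **(R)** The martingales $\widehat M$, with $M$ a bounded $\mathbb F$-martingale, and the martingales $D^\zeta$ generate $\mathcal H^1_0(\mathbb G)$ as a stable subspace.

### 1.2 Previously known results

- **Up to $\tau$.** Choulli, Daveloose and Vanmaele [6] represent martingales stopped at $\tau$ for general pairs $(\mathbb F,\tau)$. See also Jeanblanc and Song [15].
- **After $\tau$, for arbitrary $\tau$.** Di Tella and Jeanblanc [9, Theorem 3.5] extend the three-martingale representation to all $\mathbb G$-local martingales when $\mathbb F$ is generated by a point process. Calzolari and Torti [4] treat multivariate point processes.
- **After $\tau$, for general $\mathbb F$.** Representations are known for special random times: honest times ([3], [5], and [16, Théorème 5.12], which is the model for (R)), times with the immersion property [8], and times that reduce locally to immersion by a change of measure, including density times [15].

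Representation after $\tau$ under (H′) alone is stated as an open problem in [1, Section 4.1]. The problem for a general pair $(\mathbb F,\tau)$ is again described as open in [5].

### 1.3 New results

For $\mathbb F$-stopping times $\sigma\le\sigma'$, call $\mathbb F$ *frozen on* $[\![\sigma,\sigma'[\![$ if, for every $t$, each set of $\mathcal F_t$ agrees a.s. on $\{\sigma\le t<\sigma'\}$ with a set of $\mathcal F_\sigma$. Call $\mathbb F$ *piecewise frozen* if countably many such intervals cover $(0,\infty)$ almost surely.

Examples are the jumping filtrations of Jacod and Skorokhod [14], in particular those of non-explosive marked point processes. Our definition also allows jump times that accumulate from the left.

For the counterexamples we assume that the probability space carries a uniform random variable independent of $\mathcal F_\infty$.

**Theorem 1.** *For any filtration $\mathbb F$, the following are equivalent.*

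1. *$\mathbb F$ is piecewise frozen.*
2. *(R) holds for every random time satisfying (H′).*

*If (1) fails, a counterexample $\tau$ can be chosen uniform on some interval $(0,r)$ and independent of $\mathcal F_r$. The natural filtration of a Lévy process satisfies (1) and (2) if and only if the process is compound Poisson with drift, possibly with jump rate zero.*

For other filtrations we need a condition on $\tau$. Let $\mathcal M$ be the set of processes
$$M=\sum_{i=1}^n1_{\{\tau\in C_i\}}M^i,$$
where $(C_i)$ is a finite Borel partition of $[0,\infty]$ and the $M^i$ are $\mathbb F$-martingales bounded by 1. Put $\Gamma M=\sum_i1_{\{\tau\in C_i\}}\Gamma M^i$; this is the drift of $M$ after $\tau$. For a $\mathbb G$-stopping time $S\ge\tau$, put
$$\kappa_S(\delta)=\sup_{M\in\mathcal M}E\Big[1\wedge\int_S^{S+\delta}|d\Gamma M|\ ;\ S<\infty\Big].$$
Our condition is equicontinuity of these drifts from the right.

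> **(E)** $\kappa_S(0+)=0$ for every $\mathbb G$-stopping time $S$ such that $S>\tau$ on $\{S<\infty\}$.

**Theorem 2.** *For any filtration and any random time, (H′) and (E) imply (R).*

Now let $\mathbb F$ be the augmented natural filtration of an $\mathbb R^d$-valued Lévy process $X$. Let $W$ be the standard Brownian motion driving its Gaussian part, if there is one. Let $\mu$ be its jump measure, with compensator $\nu$ in $\mathbb F$ and $\nu^{\mathbb G}$ in $\mathbb G$. Let $f,g$ be the densities of $\nu,\nu^{\mathbb G}$ with respect to $\nu+\nu^{\mathbb G}$.

**Theorem 3.** *In this Lévy setting, assume (H′) and $d\Gamma W=\alpha\,dt$ after $\tau$. For $\tau\le s<t$ put*
$$K(s,t]=\int_s^t|\alpha_u|^2du+\int_{(s,t]\times\mathbb R^d}(\sqrt g-\sqrt f)^2\,d(\nu+\nu^{\mathbb G}).$$

*(a) Suppose that, almost surely, every $t>\tau$ admits a $\delta>0$ with $K(t,t+\delta]<\infty$. Then (R) holds.*

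*(b) Suppose that this also holds at $t=\tau$ on $\{\tau<\infty\}$. Let $\bar\mu$ be the jump measure of $(X,A)$ and $\bar\nu$ its $\mathbb G$-compensator. Then every $\mathbb G$-local martingale has a representation with predictable integrands*
$$Y=Y_0+\varphi\cdot\widehat W+\psi*(\bar\mu-\bar\nu).$$

No absolute continuity of $\nu^{\mathbb G}$ is assumed. If $X$ has finite jump activity, the second term of $K$ is automatically finite, so only the Brownian drift matters.

For a Poisson process all the hypotheses are automatic. The measure $\bar\mu$ then has the three marks $(1,0),(0,1),(1,1)$, and (b) is the three-martingale representation of [1] in the extended form of [9]. In general the integrands are identified by the standard formulas [13, III.4.11 and III.4.20].

For $\sigma$-fields $\mathcal B\subset\mathcal C$, a *$\mathcal B$-atom of $\mathcal C$* is a non-null set of $\mathcal C$ on which $\mathcal B$ and $\mathcal C$ have the same trace, up to null sets.

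**Theorem 4.** *Suppose that $\mathcal F_t$ has no $\mathcal F_s$-atom for $1\le s<t$. This holds for every Lévy filtration other than a compound Poisson one. Given $\varepsilon>0$, there is a random time $\tau$, uniform on $(0,1)$ and independent of $\mathcal F_1$, with the following properties.*

*(a) (H′) holds, and $E\int_0^\infty|d\Gamma M|\le\varepsilon\|M_\infty-M_0\|_2$ for every square-integrable $\mathbb F$-martingale $M$.*

*(b) There are independent $\mathbb G$-Brownian motions $B^1,B^2,\dots$, started at time 1, that are independent of $\mathcal F_\infty$ and orthogonal to every $\widehat M$ and $D^\zeta$. Hence (R) fails. Moreover, no finite-dimensional semimartingale has the weak representation property in $\mathbb G$.*

*(c) If $\mathbb F$ is generated by a Brownian motion $W$, then $d\Gamma W=\alpha\,dt$ with $E\int_0^\infty|\alpha_t|^pdt<\infty$ for every $1\le p<2$.*

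Thus the problem of [1] has a negative answer, and the exponent 2 in Theorem 3 is optimal. The time in Theorem 4 is a pseudo-stopping time that avoids $\mathbb F$-stopping times. Its Azéma supermartingale is $(1-t)^+$, the same as for an independent uniform time.

We do not claim that (E) is necessary for an individual $\tau$. The quantity $K$ is modelled on the Hellinger process [13, Chapter IV]. Square-integrable information drifts are studied in [2], and representation for initial enlargements under absolute continuity in [11]. Our proof uses no change of measure.

## 2. Conventions and standard facts

All $\sigma$-fields are completed. Brackets vanish at 0, and $\int_s^t=\int_{(s,t]}$. Square-integrable means bounded in $L^2$, and we write $\|M\|^2=E([M,M]_\infty)$. A *sign* is a $\{-1,1\}$-valued random variable; it is *fair* if its mean is zero.

**(F1)** $\mathcal G_t\subset\mathcal F_s\vee\sigma(\tau)$ for $t<s$.

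**(F2)** (R) holds if and only if the only bounded $\mathbb G$-martingale $U$ with $U_0=0$ that is orthogonal to all $\widehat M$ and $D^\zeta$ is zero [12, Corollaire 4.12].

**(F3)** If $U$ is a local martingale and $C$ is predictable with finite variation, then $[U,C]$ is a local martingale (Yoeurp's lemma, [13, I.4.49]).

**(F4)** Let a square-integrable martingale $M$ be a semimartingale in a larger filtration. Then $\Delta\Gamma M$ is the predictable projection of $\Delta M$. Hence $|\Delta\Gamma M|\le2$ if $|M|\le1$. Jensen's inequality gives $\|\Gamma M\|\le\|M\|$, so $\|\widehat M\|\le2\|M\|$.

**(F5)** Define the mean variation in a filtration $\mathbb H$ by
$$V_{\mathbb H}(Y)=\sup_{t_0<\dots<t_n}\sum_iE\big|E[Y_{t_{i+1}}-Y_{t_i}\mid\mathcal H_{t_i}]\big|.$$
Let $\mathbb H$ satisfy the usual conditions and let $Y$ be càdlàg and adapted, with $\sup_t|Y_t|$ integrable. Then $V_{\mathbb H}(Y)<\infty$ if and only if $Y$ is a martingale plus a predictable process $C$ of integrable variation. In that case $V_{\mathbb H}(Y)=E\int_0^\infty|dC|$ (Rao's theorem, [7, Chapters VI–VII]).

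## 3. Proof of Theorem 2

We use one localization repeatedly. Let $\tau\le S\le T\le S+\delta$ be $\mathbb G$-stopping times and let $M\in\mathcal M$. Set
$$a_t=\int_S^t|d\Gamma M|,\qquad\theta=T\wedge\inf\{t\ge S:a_t\ge1\}.\tag{1}$$
Expectations involving these quantities are taken over $\{S<\infty\}$. The jumps of $a$ are at most 2, so
$$a_\theta\le3(1\wedge a_{S+\delta}),\qquad E\,a_\theta\le3\kappa_S(\delta),\qquad P(\theta<T)\le\kappa_S(\delta).\tag{2}$$

**Lemma 5.** *Assume (H′). Let $S\ge\tau$ be a $\mathbb G$-stopping time with $\kappa_S(0+)=0$, and let $\xi$ be $\mathcal G_S$-measurable with $|\xi|\le1$. Then*
$$\inf_{M\in\mathcal M}E\big[|M_S-\xi|\,;\,S<\infty\big]=0.$$

*Proof.* Fix $\delta>0$. We first approximate $\xi$ by $M_{S+\delta}$.

Put $E_k=\{(k-1)\delta\le S<k\delta\}$. By (F1), both $E_k$ and $\xi1_{E_k}$ are measurable for $\mathcal F_{k\delta}\vee\sigma(\tau)$. Choose $N$ with $P(N\delta\le S<\infty)$ small.

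Approximate $\sigma(\tau)$ by increasing finite $\sigma$-fields. By martingale convergence there are a finite Borel partition $(C_i)$, sets $E_{k,i}\in\mathcal F_{k\delta}$ and $\mathcal F_{k\delta}$-measurable variables $\xi_{k,i}$ bounded by 1 such that, for $k\le N$,
$$E'_k=\bigcup_i\big(\{\tau\in C_i\}\cap E_{k,i}\big),\qquad\xi'_k=\sum_i1_{\{\tau\in C_i\}}\xi_{k,i}$$
are arbitrarily close in $L^1$ to $E_k$ and $\xi1_{E_k}$.

Let $E^*_{k,i}=E_{k,i}\setminus\bigcup_{l<k}E_{l,i}$, and let $M^i$ be the $\mathbb F$-martingale with terminal value $\sum_{k\le N}\xi_{k,i}1_{E^*_{k,i}}$. Then $|M^i|\le1$, and $M^i_t=\xi_{k,i}$ on $E^*_{k,i}$ for all $t\ge k\delta$. The resulting $M\in\mathcal M$ satisfies $M_{S+\delta}=\xi'_k$ on $E_k\setminus\bigcup_{l\le N}(E_l\triangle E'_l)$. We can therefore arrange that $E|M_{S+\delta}-\xi|\le\delta$.

Apply (1) with $T=S+\delta$. On $\{S<\infty\}$,
$$M_S-\xi=E\big[M_\theta-\xi-(\Gamma M_\theta-\Gamma M_S)\mid\mathcal G_S\big].$$
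By (2), $E|M_S-\xi|\le\delta+2\kappa_S(\delta)+3\kappa_S(\delta)$. Let $\delta\downarrow0$. ∎

Assume now (H′) and (E). Let $U$ be a bounded $\mathbb G$-martingale with $U_0=0$, orthogonal to all $\widehat M$ and $D^\zeta$. By (F2), we must show that $U=0$.

**Step 1: $U$ vanishes on $[\![0,\tau]\!]$.** This part is essentially known [6, 15, 16]; we include a short proof.

Take $\zeta=\Delta U_\tau1_{\{0<\tau<\infty\}}$. Orthogonality to $D^\zeta$ and (F3) show that $\zeta^2A$ is a local martingale. Hence $\zeta=0$.

Let $Z_t=P(\tau>t\mid\mathcal F_t)$ and $Y_t=E[U_\tau1_{\{\tau>t\}}\mid\mathcal F_t]$. These are $\mathbb F$-semimartingales. It is classical that on $[\![0,\tau[\![$ the processes $Z$ and $Z_-$ are positive and $U$ equals the bounded process $Q=1_{\{Z>0\}}Y/Z$ [16, Chapter IV].

Put $R_n=\inf\{t:Z_t<1/n\}$. The stopped process $Q^{R_n}$ equals $Y/(Z\vee n^{-1})$ before $R_n$ and is constant from $R_n$ on. It is therefore a bounded $\mathbb F$-semimartingale, hence a locally bounded $\mathbb F$-local martingale plus a predictable process of finite variation. By orthogonality and (F3), $[U^\tau,Q^{R_n}]$ is a $\mathbb G$-local martingale.

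Since $U=Q$ before $\tau$ and $U$ does not jump at $\tau$, this bracket equals $[U,U]^{\tau\wedge R_n}$. Thus $U^{\tau\wedge R_n}=0$. The intervals $[\![0,R_n]\!]$ cover $[\![0,\tau[\![$, so $U^\tau=0$.

**Step 2: $U$ vanishes after $\tau$.** By right-continuity it suffices to show that $1_{\{\tau<r\}}(U-U^r)=0$ for every rational $r>0$. This process is a bounded stochastic integral of $U$, so it has the same orthogonality properties. Rename it $U$ and scale it so that $|U|\le1$.

Let $S=\inf\{t:U_t\ne0\}$. On $\{S<\infty\}$ we have $S\ge r>\tau$. Fix $\delta,\lambda,\varepsilon>0$ and put
$$T=(S+\delta)\wedge\inf\{t:|U_t|>\lambda\}.$$
By (E) and Lemma 5, applied at $T$, there is $M\in\mathcal M$ with
$$E|M_T-\operatorname{sgn}U_T|\le\varepsilon.$$
Define $a$ and $\theta$ by (1).

Each $1_{\{\tau\in C_i\}}U$ is a stochastic integral of $U$, hence orthogonal to $\widehat{M^i}$. Integration by parts and (F3) show that $UM-U_-\cdot\Gamma M$ is a local martingale starting at 0. It is bounded when stopped at $\theta$. Now $U_-=0$ up to $S$ and $|U_-|\le\lambda$ up to $T$. Therefore
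$$E[U_\theta M_\theta]=E\int_S^\theta U_-\,d\Gamma M\le3\lambda\kappa_S(\delta).$$

On $\{\theta<T\}$ we have $|U_\theta|\le\lambda$. Using (2), we obtain the lower bound
$$\begin{aligned}E[U_\theta M_\theta]&\ge E\big[|U_T|\,;\,\theta=T<\infty\big]-\varepsilon-\lambda P(\theta<T)\\&\ge\lambda P(T<\infty,\ |U_T|\ge\lambda)-\varepsilon-2\lambda\kappa_S(\delta).\end{aligned}$$
Compare the two bounds, let $\varepsilon\downarrow0$, and divide by $\lambda$. This gives
$$P\Big(\sup_{t\le S+\delta}|U_t|>\lambda\Big)\le5\kappa_S(\delta).$$
The right side does not depend on $\lambda$. Letting $\lambda\downarrow0$ gives $P(S<\infty)\le5\kappa_S(\delta)$. Letting $\delta\downarrow0$ gives $U=0$. ∎

## 4. Verifying condition (E)

### 4.1 Theorem 1, (1) ⇒ (2)

Let $\mathbb F$ be frozen on $[\![\sigma,\sigma'[\![$. Let $q_t=P(\sigma'>t\mid\mathcal F_\sigma)$, in a non-increasing right-continuous version. Almost surely $q_t>0$ for all $t<\sigma'$.

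Let $M$ be an $\mathbb F$-martingale bounded by 1, and put $x_t=E[M_\infty1_{\{\sigma'>t\}}\mid\mathcal F_\sigma]$. On $\{\sigma\le t<\sigma'\}$, the variable $M_t$ agrees with an $\mathcal F_\sigma$-measurable one. Conditioning on $\mathcal F_\sigma$ gives $M_t=x_t/q_t$ there.

For $s<t$ we have $|x_t|\le q_t$ and $|x_t-x_s|\le q_s-q_t$. Consequently
$$|M_t-M_s|\le2\,\frac{q_s-q_t}{q_s}\le2\log\frac{q_s}{q_t}\qquad(\sigma\le s<t<\sigma').$$
By right-continuity this holds a.s. for all such $s,t$ simultaneously. The last bound is additive over intervals, so it bounds the total variation of $M$ on $(s,t]$. It does not depend on $M$, so it holds for every $M\in\mathcal M$.

Let $S$ be as in (E). On $\{S<\infty\}$, use the first interval of the countable cover that contains $S$. We obtain $[0,\infty]$-valued variables $v_\delta$, tending a.s. to 0 as $\delta\downarrow0$, that bound the variation of every $M\in\mathcal M$ on $(S,S+\delta]$.

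Given $M\in\mathcal M$, let $\rho$ be the first time its variation after $S$ exceeds 1, capped at $S+\delta$. The variation of $M^\rho-M^S$ is at most $3\wedge v_\delta$, and its compensator is $1_{]\!]S,\rho]\!]}\cdot\Gamma M$. Compensation does not increase expected variation. Also $\rho=S+\delta$ on $\{v_\delta\le1\}$. Hence
$$\kappa_S(\delta)\le E[3\wedge v_\delta\,;\,S<\infty]+P(v_\delta>1,\ S<\infty)\longrightarrow0.$$
So (E) holds, and Theorem 2 gives (R). ∎

### 4.2 Proof of Theorem 3

An $\mathbb F$-martingale bounded by 1 has a representation $M=M_0+\varphi\cdot W+\psi*(\mu-\nu)$ [13, III.4.34]. Since $|\Delta M|\le2$, we may take $|\psi|\le2$.

Define $M^{(n)}$ in the same way from $\varphi_n=\varphi1_{\{|\varphi|\le n\}}$ and $\psi_n=\psi1_{\{|x|>1/n\}}$. Then
$$\widehat{M^{(n)}}=\varphi_n\cdot\widehat W+\psi_n*(\mu-\nu^{\mathbb G}),\qquad\Gamma M^{(n)}=\varphi_n\cdot\Gamma W+\psi_n*(\nu^{\mathbb G}-\nu).\tag{3}$$
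By (F4) and Doob's inequality, these converge to $\widehat M$ and $\Gamma M$ uniformly in time, in $L^2$.

For $0<\eta\le1$ we have $|\varphi||\alpha|\le\eta|\varphi|^2+\eta^{-1}|\alpha|^2$ and
$$\begin{aligned}|\psi||g-f|&\le2|\psi|\sqrt g\,|\sqrt g-\sqrt f|+2(\sqrt g-\sqrt f)^2\\&\le\eta\psi^2g+3\eta^{-1}(\sqrt g-\sqrt f)^2.\end{aligned}$$
Let $\Lambda=\int_0^\cdot|\varphi|^2dt+\psi^2*\nu^{\mathbb G}$, the $\mathbb G$-compensator of $[M,M]$. Apply these inequalities in (3). Total variation is lower semicontinuous, so
$$\int_s^t|d\Gamma M|\le\eta(\Lambda_t-\Lambda_s)+3\eta^{-1}K(s,t]\qquad(\tau\le s<t).\tag{4}$$
Working on each set $\{\tau\in C_i\}$ extends (4) to all $M\in\mathcal M$.

Let $S\ge\tau$ and use (1) with $T=S+\delta$. Itô's formula for $M^2$ gives
$$E(\Lambda_\theta-\Lambda_S)=E([M,M]_\theta-[M,M]_S)\le1+2E\,a_\theta\le7.$$
Since $1\wedge a_{S+\delta}=1\wedge a_\theta$, inequality (4) yields
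$$\kappa_S(\delta)\le7\eta+E\big[1\wedge3\eta^{-1}K(S,S+\delta]\ ;\ S<\infty\big].$$
If $K(S,S+\delta]$ is finite for some $\delta$, it tends to 0 as $\delta\downarrow0$. Let $\delta\downarrow0$ and then $\eta\downarrow0$. Under the hypothesis of (a) we obtain (E), hence (R). Under the hypothesis of (b) we also obtain $\kappa_\tau(0+)=0$.

For (b), by [13, III.4.27] it suffices to show that a bounded $\mathbb G$-martingale $U$ vanishes if $U_0=0$, $[U,\widehat W]=0$, and
$$E\big[(h\,\Delta U)*\bar\mu_\infty\big]=0\quad\text{for all predictable }h\text{ with }E[|h|*\bar\mu_\infty]<\infty.\tag{5}$$
By (3), (5) and (F3), such a $U$ is orthogonal to every $\widehat{M^{(n)}}$, hence to every $\widehat M$.

For $M\in\mathcal M$ we have $M_\tau=h(\tau,\Delta X_\tau)$ on $\{0<\tau<\infty\}$, where
$$h(t,x)=\sum_i1_{C_i}(t)\big(M^i_{t-}+\psi^i(t,x)1_{\{x\ne0\}}\big)$$
is bounded and predictable. Apply (5) to $h$ restricted to the marks with $\Delta A=1$. This gives $E[M_\tau\Delta U_\tau\,;\,0<\tau<\infty]=0$ for all $M\in\mathcal M$.

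Lemma 5 at $S=\tau$ now gives $\Delta U_\tau=0$. By (F3), $U$ is orthogonal to every $D^\zeta$. Part (a) and (F2) give $U=0$. ∎

## 5. Two lemmas for the counterexamples

We will use the digits of $\tau$ to store extra randomness, encrypted by a one-time pad. The key consists of signs that $\mathbb F$ reveals later. The underlying fact that intersections and suprema of $\sigma$-fields need not commute is classical [18]. The difficulty is to preserve (H′). We achieve this by choosing each key sign at random from many candidates that are revealed on essentially disjoint time intervals.

The first lemma is a case of the conditional Lyapunov theorem of Dynkin and Evstigneev [10]. We prove it by Lindenstrauss's extreme point argument.

**Lemma 6.** *Suppose $\mathcal C$ has no $\mathcal B$-atom, and let $\mathcal D$ be any finite $\sigma$-field. Then there is a $\mathcal C$-measurable sign $e$ with $E[e\mid\mathcal B\vee\mathcal D]=0$.*

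*Proof.* Let $D_1,\dots,D_m$ be the cells of $\mathcal D$. Consider the set of $y\in L^\infty(\mathcal C)$ with $|y|\le1$ and $E[y1_{D_i}\mid\mathcal B]=0$ for all $i$. It is nonempty, convex and weak* compact, so it has an extreme point $e$. Suppose that $C=\{|e|\le1-\varepsilon\}$ is non-null for some $\varepsilon>0$.

Every non-null set of $\mathcal C$ splits into two pieces whose conditional probabilities given $\mathcal B$ are simultaneously positive on a non-null set. Otherwise each measurable subset $C'$ would be the trace of $\{P(C'\mid\mathcal B)>0\}$, and the set would be an atom.

Split repeatedly, each time inside the common positivity set. This gives disjoint $C_0,\dots,C_m\subset C$ in $\mathcal C$ whose conditional probabilities are all positive on a non-null set.

Choose a $\mathcal B$-measurable unit vector $(c_l)$ in the kernel of the $m\times(m+1)$ matrix $\big(P(D_i\cap C_l\mid\mathcal B)\big)$. Then $y=\sum_lc_l1_{C_l}$ is nonzero, and both $e\pm\varepsilon y$ belong to our convex set. This contradicts extremality, so $|e|=1$. ∎

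Fix positive integers $n_k$ with $\gamma:=4\sum_kn_k^{-1/2}<\infty$. Let $e_{k,j}$, for $k\ge1$ and $1\le j\le n_k$, be signs. Let $J=(J_k)$ be independent variables, with $J_k$ uniform on $\{1,\dots,n_k\}$, and with $J$ independent of $\mathcal F_\infty\vee\sigma(e_{k,j}:k,j)$. Put
$$\epsilon_k=e_{k,J_k},\qquad\mathcal H^k_t=\mathcal F_t\vee\sigma(J_l,\epsilon_l:l\le k),\qquad m^{k,j}_t=E[e_{k,j}\mid\mathcal H^{k-1}_t].$$
Each $\mathbb H^k$ is an enlargement by a finite partition, so it satisfies the usual conditions. Write $\mathcal H^\infty_t=\bigvee_k\mathcal H^k_t$.

**Lemma 7.** *Suppose that for each $k$ there are pairwise disjoint stochastic intervals $I_{k,1},\dots,I_{k,n_k}$ such that*
$$E\int_{(0,\infty)\setminus I_{k,j}}d[m^{k,j},m^{k,j}]\le1/n_k.\tag{6}$$
*Let $\mathcal E$ be a $\sigma$-field independent of $\mathcal H^\infty_\infty$, and let $\tau$ be measurable for $\mathcal E\vee\sigma(J_k,\epsilon_k:k\ge1)$. Then (H′) holds, and every square-integrable $\mathbb F$-martingale satisfies $E\int_0^\infty|d\Gamma M|\le\gamma\|M\|$.*

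*Proof.* We show by induction that
$$V_{\mathbb H^k}(M)\le V_{\mathbb H^{k-1}}(M)+4n_k^{-1/2}\|M\|,\tag{7}$$
starting from $V_{\mathbb H^0}(M)=0$. By (F5) and (F4), $M=M'+C$, where $M'$ is an $\mathbb H^{k-1}$-martingale, $\|M'\|\le2\|M\|$, and $E\int|dC|=V_{\mathbb H^{k-1}}(M)$.

For a sign $e$ and an integrable $Y$ with $E[Y\mid\mathcal H]=0$,
$$E\big|E[Y\mid\mathcal H\vee\sigma(e)]\big|=\sum_\pm E\Big|E\Big[Y\,\frac{1\pm e}2\,\Big|\,\mathcal H\Big]\Big|=E\big|E[Ye\mid\mathcal H]\big|.$$
Apply this to $Y=M'_t-M'_s$, after conditioning on the independent index $J_k$. Since
$$E[Ye_{k,j}\mid\mathcal H^{k-1}_s]=E\Big[\int_s^td[M',m^{k,j}]\,\Big|\,\mathcal H^{k-1}_s\Big],$$
we obtain
$$V_{\mathbb H^k}(M')\le\frac1{n_k}\sum_jE\int_0^\infty\big|d[M',m^{k,j}]\big|.$$
By the Kunita–Watanabe inequality, $\|m^{k,j}\|\le1$ and (6), the $j$-th expectation is at most
$$\Big(E\int_{I_{k,j}}d[M',M']\Big)^{1/2}+n_k^{-1/2}\|M'\|.$$
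The intervals are disjoint, so Cauchy–Schwarz bounds the average by $2n_k^{-1/2}\|M'\|$. This proves (7).

For a fixed time partition, let $k\to\infty$ and use martingale convergence. Then adjoin the independent field $\mathcal E$. The mean variation of $M$ in $(\mathcal H^\infty_t\vee\mathcal E)$ is thus at most $\gamma\|M\|$.

We have $\mathcal G_t\subset\mathcal H^\infty_{t+h}\vee\mathcal E$ for $h>0$. Shift the partition by $h$, use Jensen's inequality, and let $h\downarrow0$. Since $M$ is right-continuous in $L^1$, this gives $V_{\mathbb G}(M)\le\gamma\|M\|$. Now apply (F5).

Finally, every $\mathbb F$-martingale is a locally bounded local martingale plus a process of finite variation. Hence (H′) follows by localization. ∎

**Coding.** Given signs $L=(L_k)$, put
$$\Phi(J,L)=\sum_{k\ge1}\frac{2J_k-(3+L_k)/2}{(2n_1)\cdots(2n_k)}.$$
The $k$-th numerator is a digit in $\{0,\dots,2n_k-1\}$ that determines $(J_k,L_k)$. Suppose the $L_k$ are independent fair signs, independent of $J$. Then $\Phi(J,L)$ is uniform on $(0,1)$ and determines $(J,L)$ almost surely.

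## 6. The counterexamples

All auxiliary variables below are mutually independent and independent of $\mathcal F_\infty$. Pairs $(k,j)$ are ordered lexicographically. We write $\mathcal D_{k,j}$ for the finite $\sigma$-field generated by the signs preceding $e_{k,j}$.

### 6.1 Theorem 1, (2) ⇒ (1)

Suppose $\mathbb F$ is not piecewise frozen. Then for some $r>0$, the half-line $[r,\infty)$ cannot be covered a.s. by countably many frozen intervals.

**A time after which there are no atoms.** Consider the $\mathbb F$-stopping times $\rho\ge r$ for which $[\![r,\rho[\![$ has such a cover. This family contains $r$ and is closed under countable suprema. It therefore has an a.s. largest element $\sigma$, and $\Omega_0=\{\sigma<\infty\}$ is non-null.

We claim that, for every $\delta>0$, the set $\Omega_0$ contains no $\mathcal F_\sigma$-atom of $\mathcal F_{\sigma+\delta}$. Suppose $C$ is one. Put
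$$p_t=P(C\mid\mathcal F_t),\qquad\sigma'=(\sigma+\delta)\wedge\inf\{t\ge\sigma:p_t=0\}.$$
On $C$ the martingale $p$ never vanishes, so $\sigma'>\sigma$ there.

Let $F\in\mathcal F_t$ and $O=\{\sigma\le t<\sigma'\}$. The set $F\cap O$ belongs to $\mathcal F_{\sigma+\delta}$, so it agrees on $C$ with some $F_0\in\mathcal F_\sigma$. The set $(F\triangle F_0)\cap O$ belongs to $\mathcal F_t$ and is a.s. disjoint from $C$. Since $p_t>0$ on $O$, this set is null. Thus $\mathbb F$ is frozen on $[\![\sigma,\sigma'[\![$, which contradicts the maximality of $\sigma$.

Let $\upsilon$ be an auxiliary uniform variable, and let $\mathcal C_\delta$ be generated by $\mathcal F_{\sigma+\delta}$ and $\upsilon1_{\Omega_0^c}$. Then $\mathcal C_\delta$ has no $\mathcal F_\sigma$-atom. On $\Omega_0$ this is the claim. On $\Omega_0^c$ it holds because $\upsilon$ equals any given $\mathcal F_\sigma$-measurable variable with probability zero.

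**The key.** We construct $e_{k,j}$ recursively, starting with $\delta=1$. Given the current $\delta$, Lemma 6 provides a $\mathcal C_\delta$-measurable sign with
$$E[e_{k,j}\mid\mathcal F_\sigma\vee\mathcal D_{k,j}]=0.$$
The field $\mathcal H^{k-1}_\sigma$ is generated by $\mathcal F_\sigma$ and the $(J_l,\epsilon_l)$ with $l<k$. Hence $m^{k,j}$ vanishes on $[\![0,\sigma]\!]$. It is constant from $\sigma+\delta$ on, because $e_{k,j}1_{\Omega_0}$ is $\mathcal F_{\sigma+\delta}$-measurable.

By right-continuity, choose $0<\delta'\le\delta/2$ with $E([m^{k,j},m^{k,j}]_{\sigma+\delta'})\le1/n_k$. Put $I_{k,j}=\,]\!]\sigma+\delta',\sigma+\delta]\!]$ and use $\delta'$ at the next step. These intervals are disjoint and satisfy (6). The $e_{k,j}$ are independent fair signs, independent of $\mathcal F_\sigma$.

**The random time.** Let $b$ be an auxiliary fair sign, and put
$$L_k=b\,\epsilon_k,\qquad\tau=r\,\Phi(J,L).$$
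The $L_k$ are independent fair signs, and $\mathcal F_\sigma$, $b$, $J$, $L$ are mutually independent. Thus $\tau$ is uniform on $(0,r)$ and independent of $\mathcal F_r$. Moreover, $b$ is independent of the field $\mathcal K$ generated by $\mathcal F_\sigma$ and $\tau$. Lemma 7, with $\mathcal E$ generated by $b$, gives (H′).

The variables $J_k,L_k$ are $\mathcal G_r$-measurable, and $b=L_k\epsilon_k$ for every $k$. Taking $k$ large shows that $b1_{\Omega_0}$ is $\mathcal G_{\sigma+\delta}$-measurable for every $\delta>0$. It is therefore $\mathcal G_\sigma$-measurable.

On the other hand, $\mathcal G_{\sigma-}\subset\mathcal K$. Indeed, for $G\in\mathcal G_t$, the set $G\cap\{t<\sigma\}$ is the union of the sets $G\cap\{s<\sigma\}$ over rational $s>t$. These belong to $\mathcal K$ by (F1).

Consequently $E[b\eta1_{\Omega_0}\mid\mathcal G_{\sigma-}]=0$ for every bounded $\mathcal K$-measurable $\eta$. Since $\mathcal K\subset\mathcal G_\sigma$, the process $b\eta1_{[\![\sigma,\infty[\![}$ is a $\mathbb G$-martingale.

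Taking $\eta=1$ gives a nonzero bounded martingale $U=b1_{[\![\sigma,\infty[\![}$. For a bounded $\mathbb F$-martingale $M$, we may also take
$$\eta=\Delta\widehat M_\sigma1_{\Omega_0}=(\Delta M_\sigma-\Delta\Gamma M_\sigma)1_{\Omega_0}.$$
This shows that $[U,\widehat M]$ is a martingale. Finally $[U,D^\zeta]=0$, because $D^\zeta$ is stopped at $\tau<\sigma$. By (F2), (R) fails. ∎

### 6.2 Proof of Theorem 4

Choose $(n_k)$ with $\gamma\le\varepsilon$. Let $B=(B^i)$ be auxiliary independent Brownian motions started at time 1 and equal to zero on $[0,1]$.

List all triples $(u,i,q)$, with $u\ge1$ dyadic, $i\ge1$ and $q$ rational, as a sequence $(u_k,i_k,q_k)$ in which each triple occurs infinitely often. Put $b_k=1$ if $B^{i_k}_{u_k}>q_k$, and $b_k=-1$ otherwise.

Choose a decreasing sequence $(h_k)$ of negative powers of 2 with $u_k\in h_k\mathbb Z$ and $n_kh_k\le2^{-k}$. Set
$$s_{k,j}=u_k+(j-1)h_k,\qquad I_{k,j}=(s_{k,j},\,s_{k,j}+h_k].$$
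By Lemma 6, choose recursively $\mathcal F_{s_{k,j}+h_k}$-measurable signs with
$$E[e_{k,j}\mid\mathcal F_{s_{k,j}}\vee\mathcal D_{k,j}]=0.\tag{8}$$
Finally put $L_k=b_k\epsilon_k$ and $\tau=\Phi(J,L)$.

**Proof of (a).** The martingale $m^{k,j}$ is zero up to $s_{k,j}$ and constant from $s_{k,j}+h_k$ on. So the left side of (6) is zero. Apply Lemma 7 with $\mathcal E=\sigma(B)$.

**Proof of (b).** Fix $s\ge1$. Call $e_{k,j}$ a *future* sign if $s_{k,j}\ge s$. We claim that the future signs are independent and fair, and independent of the field generated by $\mathcal F_s$ and the remaining signs.

It suffices to show that $E[1_F\Pi]=0$ whenever $F\in\mathcal F_s$ and $\Pi$ is a finite product of distinct signs containing a future one. Let $e_{k,j}$ be the last future factor in lexicographic order.

Any later factor $e_{k',j'}$ has $s_{k',j'}<s\le s_{k,j}$. Both $s_{k',j'}$ and $s_{k,j}$ are multiples of $h_{k'}$, so $s_{k',j'}+h_{k'}\le s_{k,j}$. Such a factor is therefore $\mathcal F_{s_{k,j}}$-measurable. Every earlier factor is $\mathcal D_{k,j}$-measurable. The claim now follows from (8).

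Since $(B,J)$ is independent of $\mathcal F_\infty$, the claim shows that the $L_k$ with $u_k\ge s$ are independent fair signs, independent of
$$\mathcal R_s=\mathcal F_s\vee\sigma(B,J)\vee\sigma(e_{k,j}:u_k<s).$$
Taking $s=1$ shows that $\tau$ is uniform on $(0,1)$, is independent of $\mathcal F_1$, and determines $(J,L)$.

Let $\mathcal Q_s\subset\mathcal R_s$ be defined in the same way, with $B$ replaced by its restriction to $[0,s]$. Then
$$\mathcal F_s\vee\sigma(\tau)\subset\mathcal Q_s\vee\sigma(L_k:u_k\ge s).$$
The increments of $B$ after $s$ are $\mathcal R_s$-measurable and independent of $\mathcal Q_s$. They are therefore independent of $\mathcal F_s\vee\sigma(\tau)$. Let $s\downarrow t$ and use (F1) and continuity. The increments of $B$ after $t\ge1$ are then independent of $\mathcal G_t$.

Next, $b_k=L_k\epsilon_k$ is $\mathcal G_{u_k+2^{-k}}$-measurable. Each triple recurs infinitely often, so $\{B^i_u>q\}\in\mathcal G_u$ for every triple $(u,i,q)$. By continuity, $B$ is $\mathbb G$-adapted. Thus the $B^i$ are independent $\mathbb G$-Brownian motions started at time 1.

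Let $M$ be a square-integrable $\mathbb F$-martingale. By independence, the Riemann sums defining $[B^i,M]$ have second moment at most the mesh times $\|M\|^2$. Hence $[B^i,M]=0$. Since $B^i$ is continuous, also $[B^i,\widehat M]=[B^i,D^\zeta]=0$. Stopping $B^1$ on exit from $[-1,1]$ and using (F2) shows that (R) fails.

If a finite-dimensional semimartingale had the weak representation property in $\mathbb G$, every $B^i$ would be an integral with respect to one $n$-dimensional continuous local martingale. The bracket density matrix of $B^1,\dots,B^{n+1}$ would then have rank at most $n$. This is impossible, since that matrix is the identity after time 1.

**Proof of (c).** We may work with one coordinate of $W$. Let $W'$ be its $\mathbb H^{k-1}$-martingale part. This is a Brownian motion, and it remains one when the independent variable $J_k$ is adjoined.

In that filtration, $m=m^{k,J_k}$ is the martingale with terminal value $\epsilon_k$. Write $d\langle W',m\rangle=\eta\,dt$. Then $\eta^2dt\le d\langle m^c\rangle$. Also $\eta$ vanishes outside $I_{k,J_k}$ and on $\{|m_-|=1\}$.

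By the classical formula for enlargement by a finite partition [16, Chapter III], adjoining $\epsilon_k$ gives $W'$ the drift
$$\alpha^k_t\,dt=\frac{\epsilon_k\eta_t}{1+\epsilon_km_{t-}}\,dt.$$
We bound it by the entropy computation of Yor [19]. The convex function
$$\chi(x)=\tfrac12\big[(1+x)\log(1+x)+(1-x)\log(1-x)\big]$$
satisfies $0\le\chi\le\log2$ and $\chi''(x)=(1-x^2)^{-1}$. Apply Itô's formula to $\chi(\beta m)$ and let $\beta\uparrow1$. The jump terms are nonnegative, so
$$E\int_0^\infty(\alpha^k_t)^2dt=E\int_0^\infty\frac{\eta_t^2\,1_{\{|m_{t-}|<1\}}}{1-m_{t-}^2}\,dt\le2\log2.$$

The support of $\alpha^k$ has $P\otimes dt$-measure at most $h_k\le2^{-k}$. Hölder's inequality gives
$$\|\alpha^k\|_{L^p(P\otimes dt)}\le\sqrt{2\log2}\;2^{-k(1/p-1/2)}.$$
Hence $\tilde\alpha=\sum_k\alpha^k$ converges in $L^p(P\otimes dt)$ for every $1\le p<2$.

For each $k$, the process $W-\int_0^\cdot\sum_{l\le k}\alpha^l\,dt$ is an $\mathbb H^k$-martingale. Passing to the limit, $W_t-W_s-\int_s^t\tilde\alpha_u\,du$ has conditional mean zero given $\mathcal H^\infty_s\vee\sigma(B)$. By (F1) and $L^1$-continuity in $s$, it also has conditional mean zero given $\mathcal G_s$.

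Therefore $d\Gamma W=\alpha\,dt$, where $\alpha$ is the conditional expectation of $\tilde\alpha$ given the $\mathbb G$-predictable $\sigma$-field under $P\otimes dt$. Jensen's inequality gives (c).

### 6.3 The assertions about Lévy filtrations

The filtration of a compound Poisson process with drift is frozen between consecutive jumps, so it is piecewise frozen.

Any other Lévy process has a nonzero Gaussian part or an infinite Lévy measure. Then $X_t-X_s$ has an atomless law for $s<t$ [17, Theorem 27.4]. This increment is independent of $\mathcal F_s$, so it equals any given $\mathcal F_s$-measurable variable with probability zero. Hence $\mathcal F_t$ has no $\mathcal F_s$-atom, and Section 6.2 provides a random time for which (H′) holds and (R) fails. This completes the proofs of Theorems 1 and 4. ∎
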